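\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Elekes-Szab\'o Theorem in four dimensions:\\ below the exponent $8/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz, Sharir and de Zeeuw proved that an irreducible polynomial $F(x,y,s,t)$ has
$O(n^{8/3})$ zeros on a product of four sets of size $n$, unless $F$ is locally additive.
We lower the exponent to $69/26+\eps$ for real sets, and by a smaller absolute constant
for complex sets, for every $F$ whose zero set is not locally invariant under a
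two-dimensional group of translations (after reparametrizing each variable).
We deduce the same improvements, with no new exceptions, for coplanar quadruples on a
space curve and for four-point circles on a plane curve.
We also show that a non-additive polynomial can have
$n^{5/2}\exp(c\sqrt{\log n/\log\log n})$ zeros.
\end{abstract}

\section{Introduction}

Elekes and R\'onyai \cite{ER} and Elekes and Szab\'o \cite{ES} discovered that an algebraic
surface can contain close to $n^2$ points of an $n\times n\times n$ grid only if it is a
group law in disguise. For all other surfaces the best general bounds are $O(n^{11/6})$
for complex grids \cite{RSZ16} and $O(n^{12/7})$ for real grids \cite{SZ}.
In four variables, Raz, Sharir and de Zeeuw \cite{RSZ18} proved that
\begin{equation}\label{eq:old}
|Z(F)\cap(A\times B\times C\times D)|=O(n^{8/3})
\end{equation}
for sets $A,B,C,D\subset\C$ of size $n$, unless the zero set $Z(F)$ is locally of the form
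$\varphi_1(x)+\varphi_2(y)+\varphi_3(s)+\varphi_4(t)=0$. In the latter case we call $F$ \emph{additive}.

The theory has since been extended to any number of variables \cite{BB,CPS}, and stronger
expansion bounds have been found for certain polynomials \cite{JR,Raz}. To our knowledge,
however, \eqref{eq:old} has remained the best general bound. In the other direction, Makhul,
Roche-Newton, Warren and de Zeeuw \cite{MRWZ} gave a non-additive example with
$\Omega(n^{5/2})$ zeros.

We improve the exponent in \eqref{eq:old} for all polynomials outside one explicit class.

\begin{theorem}\label{thm:main}
Let $F\in\C[x,y,s,t]$ be an irreducible polynomial of degree $\delta$ that depends on all
four variables, and put $\eta=1/13000$. At least one of the following holds.\\
(i) For all $A,B,C,D\subset\C$ of size $n$,
\[|Z(F)\cap(A\times B\times C\times D)|=O_\delta(n^{8/3-\eta}).\]
If the four sets are real, the bound improves to $O_{\delta,\eps}(n^{69/26+\eps})$ for every $\eps>0$.\\
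(ii) Every point of a dense open subset of $Z(F)$ has a neighborhood $U_1\times\dots\times U_4$ in which
\[F(x,y,s,t)=0\quad\Longleftrightarrow\quad
\varphi_1(x)w_1+\varphi_2(y)w_2+\varphi_3(s)w_3+\varphi_4(t)w_4\in\Gamma.\]
Here the $\varphi_i:U_i\to\C$ are injective and analytic, the vectors $w_i$ span $\C^2$, and
$\Gamma\subset\C^2$ is a smooth analytic curve.
\end{theorem}

Note that $69/26=8/3-1/78$. The known lower bound suggests that $O(n^{5/2})$ might hold for
every non-additive $F$. It does not.

\begin{proposition}\label{prop:lower}
There is $c>0$ such that, for all large $n$, the polynomial $x+y-st$ has at least
$n^{5/2}\exp\big(c\sqrt{\log n/\log\log n}\big)$ zeros on a product of four sets of $n$ rational numbers.
\end{proposition}

\paragraph{Discussion.}
Property $(ii)$ says that, in the coordinates $\varphi_i$, the hypersurface is invariant under
a two-dimensional group of translations. The additive case is the one where $\Gamma$ can be taken to be a line.
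The property is easy to rule out, because some nontrivial one-parameter subgroup must fix $t$.
This gives a nontrivial identity
\begin{equation}\label{eq:test}
\alpha_1(x)F_x+\alpha_2(y)F_y+\alpha_3(s)F_s=0
\end{equation}
on an open subset of $Z(F)$. For $F=xy+ys+sx-t$, for instance, mixed derivatives of
\eqref{eq:test} show that the $\alpha_i$ are constant, and then they are zero. So $(i)$ holds for this polynomial.

One would like a power saving for \emph{every} non-additive $F$, and we do not prove this.
For the non-additive polynomials in $(ii)$, such as $x+y-st$ and $(x-y)^2+s-t$, we have
nothing better than \eqref{eq:old}. This class appears to need different ideas.
Jarn\'ik's convex curves \cite{Ja} give strictly convex functions $\phi$, depending on $n$, for which
$s-t=\phi(x-y)$ has $\Omega(n^{8/3})$ solutions in $\{1,\dots,n\}^4$.
The class also contains the unit distance equation, for which a power saving over $\R$ was
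announced only recently \cite{OAI}. We also treat only sets of equal size.

The proof starts with the proximity method of Solymosi and Zahl \cite{SZ}: we count pairs of
nearby zeros. These pairs are incidences with a three-parameter family of plane curves, and
over $\R$ we apply the bound of Sharir and Zahl \cite{ShZ}. The combination of these two tools is due
to Raz \cite{Raz}, who applied it, with a four-parameter family, to the expansion of the
polynomials $(x-y)^2+(\varphi(x)-z)^2$. That is the closest earlier work.
We add two things. The first is an analysis of the ways in which the family can degenerate for an
arbitrary $F$, which leads to $(ii)$. The second is an argument over $\C$, where the
Sharir-Zahl bound is not available. There we locate many dense three-variable configurations
and apply the theorem of \cite{RSZ16}.

\paragraph{Applications.}
The geometric applications in \cite{RSZ18} improve with exactly the same exceptions as before.

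\begin{theorem}\label{thm:coplanar}
Let $\cC\subset\C^3$ be an algebraic curve of degree $d$ that contains no planar curve and no
curve of degree four. Any $n$ points of $\cC$ contain $O_d(n^{8/3-\eta})$ coplanar
quadruples of distinct points. For real points the bound is $O_{d,\eps}(n^{69/26+\eps})$.
\end{theorem}

Section \ref{sec:proof} proves Theorem \ref{thm:main} assuming Proposition \ref{prop:key},
which is proved in Section \ref{sec:key}. Section \ref{sec:app} contains the proofs of Theorem
\ref{thm:coplanar}, its corollary for circles, and Proposition~\ref{prop:lower}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Setup}

Write $Z=Z(F)$. Implied constants may depend on $\delta$ and $\eps$. Every variety or
constructible set below is defined by a formula of bounded length, so it has bounded
complexity. In particular, it has $O(1)$ points if it is finite. By the Schwartz-Zippel lemma,
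such a set of dimension $d$ has $O(n^d)$ points in a product of sets of size $n$.

Consider an analytic surface $s=\sigma(x,y)$ with $\sigma_x\sigma_y\ne0$. We call it \emph{flat} if its
(Blaschke) \emph{curvature} $\partial_x\partial_y\log(\sigma_x/\sigma_y)$ vanishes identically.
This means that $\sigma_x/\sigma_y=X'(x)/Y'(y)$, or equivalently that the surface has a local equation
$X(x)+Y(y)+S(s)=0$. So flatness is symmetric in the three variables.
We use the following known bounds.

\begin{theorem}\label{thm:tools}
In the following statements all degrees and complexities are bounded.\\
(a) {\rm\cite{RSZ16}} If $G\in\C[x,y,s]$ is irreducible and depends on all three variables, and $Z(G)$ is
not flat, then $|Z(G)\cap T^3|=O(|T|^{11/6})$ for every finite $T\subset\C$.\\
(b) {\rm\cite{ShZ}} Take $m$ points in $\R^2$ and $N$ curves, no two with a common component, from
a three-dimensional algebraic family. They have
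$O(m^{6/11}N^{9/11+\eps}+m^{2/3}N^{2/3}+m+N)$ incidences.\\
(c) {\rm\cite{SSZ}} Take $m$ points and $N$ distinct irreducible curves in $\C^2$, with $O(1)$ of the curves
through any two of the points. They have $O(m^{2/3+\eps}N^{2/3}+m+N)$ incidences.
\end{theorem}

The next lemma is a complex substitute for cutting a real set into intervals.

\begin{lemma}\label{lem:partition}
For every finite $T\subset\C$ and $r\ge1$ one can choose a partition of $T$ into $O(r)$ parts
of size $O(1+|T|/r)$, called its \emph{$r$-partition}, so that the following holds.
If $T_1,\dots,T_k$ carry their $r$-partitions, then a variety $Y\subset\C^k$ of dimension $d$
and bounded degree meets $O_k(r^d)$ of the products of parts.
\end{lemma}
\begin{proof}
We use the following bound of Barone and Basu \cite{BaB}. On a real variety of dimension $e$ and bounded
complexity, the sign conditions of $O(1)$ polynomials of degree $O(\sqrt r)$ have $O(r^{e/2})$ connected
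components in total.

Identify $\C$ with $\R^2$. By \cite{GK} there is a squarefree real polynomial $f$ of degree
$O(\sqrt r)$ such that each component of $\R^2\setminus Z(f)$, called a \emph{face}, contains at most
$|T|/r$ points of $T$. Let $f'$ be a directional derivative of $f$ that is coprime to $f$. Then
$Z(f)\cap Z(f')$ has $O(r)$ points, and $Z(f)\setminus Z(f')$ is a one-dimensional manifold
with $O(r)$ components. Remove $O(r)$ further points to cut this manifold into open \emph{arcs}, each with
at most $|T|/r$ points of $T$. Call the removed points and the points of $Z(f)\cap Z(f')$
\emph{vertices}. The faces, arcs and vertices are the \emph{cells}, and they induce the partition of $T$.

We show by induction on $d$ that $Y$ meets $O(r^d)$ products of cells. The case $d=0$ is
trivial. We may assume that $Y$ is irreducible, and we drop any coordinate that is constant on $Y$.
Applying the induction hypothesis to the $O(r)$ sections of $Y$ in which one coordinate is a vertex, we see that $Y$ meets
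$O(r^d)$ products that have a vertex as a factor.

Now let $\Pi$ be a product of faces and arcs that contains a point $z\in Y$. Consider the sign
conditions on $Y$ of the $2k$ polynomials $f_i(z_i),f_i'(z_i)$, and let $\Omega$ be the
component that contains $z$. There are $O(r^d)$ components, so $O(r^d)$ products satisfy
$\Omega\subset\Pi$. If $\Omega\not\subset\Pi$, follow a path in $\Omega$ from $z$ up to the first point
$z^*\notin\Pi$. Each coordinate of $z^*$ either is still in its cell or is an endpoint of its arc
lying on $Z(f_i)\setminus Z(f_i')$, and the latter happens at least once. Such an endpoint
is adjacent to at most two arcs. So the product containing $z^*$, which we have already
counted, determines $\Pi$ up to $2^k$ choices.
\end{proof}

\subsection{Curves}\label{sec:curves}

Write $a=(x,x')$ and $b=(y,y')$. The variety
\[\{(a,b,s,t)\in\C^6\mid F(x,y,s,t)=F(x',y',s,t)=0\}\]
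is smooth and four-dimensional at the points of the diagonal $\{x=x',\,y=y'\}$ where
$F_x\ne0$. Let $V$ be its unique irreducible component that contains the diagonal. Forgetting $s$ maps $V$ onto a dense
subset of an irreducible hypersurface
\[W=\{(a,b,t)\in\C^5\mid R(a,b,t)=0\},\]
with $R$ irreducible. We think of $R(\cdot,b,t)=0$ as a family of curves in the $a$-plane.

\begin{lemma}\label{lem:pairs}
Let $W^\circ\subset W$ be a nonempty Zariski open set of bounded complexity. Suppose that $F$ has at least $M$
zeros in $A\times B\times C\times D$, where $M/n^2$ exceeds a suitable constant. Then there are
$m=\Theta(n^4/M)$ and sets $\cA\subset A^2$, $\cB\subset B^2$ of size at most $m$ such that
\[E:=W^\circ\cap(\cA\times\cB\times D)\quad\text{satisfies}\quad |E|=\Omega(M).\]
\end{lemma}
\begin{proof}
The preimage $V'\subset V$ of $W\setminus W^\circ$ has dimension at most three. So the points
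$(x,y,s,t)\in Z$ over which $V'$ has an infinite fiber form a set of dimension at most two.
Discard these zeros and those at which a partial derivative of $F$ vanishes. We lose
$O(n^2)$ zeros, so we can keep exactly $\lceil M/2\rceil$ others.

Take the $r$-partitions of $A$ and $B$ for $r=cM/n^2$, where $c$ is a small constant. Let $\cA$ and
$\cB$ consist of the pairs that lie in a common part. Since $r=O(n)$, both sets have size $O(n^2/r)$.

Classify the zeros by $(s,t)$, by the irreducible component of the curve $F(\cdot,\cdot,s,t)=0$
through $(x,y)$, and by the parts containing $x$ and $y$. By Lemma \ref{lem:partition} there are
$O(n^2r)$ classes, so $\Omega(M/c)$ ordered pairs of zeros lie in a common class. Each such pair lies in $V$:
moving the second zero along the component gives an irreducible curve through a smooth
point of the diagonal. Only $O(M)$ of the pairs lie in $V'$, so for small $c$ at least $M$ do not.
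Finally, each triple $(a,b,t)$ comes from at most $\delta$ pairs, because $F_s\neq0$.
\end{proof}

Consider a small polydisc around a point of $Z$, in which no partial derivative of $F$ vanishes.
There $Z$ is a graph $s=\sigma(x,y,t)$, and the equation
\begin{equation}\label{eq:local}
\sigma(x,y,t)=\sigma(x',y',t)
\end{equation}
defines a Zariski dense piece of $W$. This piece can be solved for $x'$ and for $y'$, so
$R_{x'}R_{y'}\not\equiv0$ on $W$. Regard
\[P=F_y/F_s=-\sigma_y\qquad\text{and}\qquad Q=F_t/F_s=-\sigma_t\]
as functions of the coordinates $(s,y,t)$ on $Z$. We will prove $(i)$ under either of the following conditions.

\begin{itemize}
\item[(A)] For some $y,y',t$, the three functions $P(\cdot,y,t)$, $P(\cdot,y',t)$ and
$Q(\cdot,y,t)-Q(\cdot,y',t)$ are linearly independent.
\item[(B)] $Z$ has an equation $X(x,t)+Y(y,t)+S(s,t)=0$ with $X_xY_yS_s\ne0$, in which neither
$\partial_x\partial_t\log X_x$ nor $\partial_y\partial_t\log Y_y$ is identically zero.
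\end{itemize}

\begin{proposition}\label{prop:key}
If $F$ does not satisfy $(ii)$, then for some ordering of the variables, {\rm(A)} or {\rm(B)} holds in some polydisc.
\end{proposition}

\subsection{Incidences}

In this subsection $M$ is the number of zeros. We may assume that $M/n^2$ is large.

\paragraph{Condition (B).}
We show that $M=O(n^{13/5+\eps})$ for complex sets, which is stronger than both bounds in $(i)$.

For $(a,b,t)\in W$ with $R_{x'}R_{y'}\neq0$, let $\alpha$ be the component of $R(\cdot,b,t)=0$
through $a$, and let $\beta$ be the component of $R(a,\cdot,t)=0$ through $b$. Call $(\alpha,\beta,t)$ the
\emph{block} of the triple. Equation \eqref{eq:local} now reads
\[X(x,t)-X(x',t)=Y(y',t)-Y(y,t).\]
Hence $\alpha\times\beta\times\{t\}\subset W$ for triples in this piece. This condition is
constructible, so it holds on a nonempty Zariski open set $W^\circ$. From now on we only use triples in $W^\circ$.

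The pair $(a,t)$ leaves $O(1)$ choices for $\beta$, and $(\beta,t)$ leaves $O(1)$ choices for
$\alpha$. The symmetric statements also hold. So the triples $(a,\alpha,t)$ form a set of dimension at most three. As $a$ can move along
$\alpha$, the pairs $(\alpha,t)$ form a set of dimension at most two.
The curves $\alpha$ that occur with infinitely many $t$ therefore form a family of dimension at most one,
and only finitely many of them pass through a general point.
On the other hand, in the local piece the slope of $\alpha$ at $a$ is $X_x(x,t)/X_x(x',t)$, which by (B)
varies with $t$ for general $a$. So these curves do not arise from a Zariski dense set of triples.
After shrinking $W^\circ$, each $\alpha$ belongs to $O(1)$ blocks, and likewise each $\beta$.

We claim that, for $k$ above a constant, $O(m^{2+\eps}/k^3+m/k)$ of the curves $\alpha$
contain at least $k$ of any $m$ given points. Split the family into $O(1)$ irreducible pieces.
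A point on a two-dimensional subfamily lies on all curves of an infinite piece, so by B\'ezout's
theorem there are $O(1)$ such points. Delete them. The curves through any other point $a$ form a
family of dimension at most one. By the same reasoning, only $O(1)$ points share infinitely many curves with
$a$. We can thus color the points with $O(1)$ colors so that two points of one color share
$O(1)$ curves. Theorem \ref{thm:tools}(c) gives the claim.

Apply Lemma \ref{lem:pairs}. Suppose that the triples of $E$ in the $i$th block use $k_i$ points of
$\cA$ and $l_i$ points of $\cB$. Then $|E|\le\sum k_il_i\le\sum k_i^2+\sum l_i^2$. We have
$\sum k_i=O(mn)$, and $k_i=O(n)$ because $\cA\subset A^2$. Summing dyadically over the $k_i$ above a threshold
$k=\Theta(\sqrt{m/n})$, we get
\[\sum k_i^2=O(kmn+m^{2+\eps}/k+mn)=O(m^{3/2+\eps}n^{1/2}).\]
The same holds for the $l_i$. Since $m=\Theta(n^4/M)$, we obtain $M=O(n^{13/5+\eps})$.

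\paragraph{Condition (A).}
For $(a,b,t)\in W$, let $p$ and $q$ be the first and second derivatives of $x'$ with respect to $x$
along the curve $R(\cdot,b,t)=0$ at $a$. They are rational functions on $W$.

\begin{lemma}\label{lem:jet}
Under {\rm(A)} there is a nonempty Zariski open set $W_1\subset W$ on which $R_{x'}R_t\neq0$ and
the map $(a,b,t)\mapsto(a,p,q)$ is a local isomorphism. In particular, this map is $O(1)$-to-one on $W_1$.
\end{lemma}
\begin{proof}
Solve \eqref{eq:local} as $x'=\xi(x,y,y',t)$. Differentiating, with $s=\sigma(x,y,t)$, gives
\[\sigma_x(\xi,y',t)\cdot(\xi_y,\ \xi_{y'},\ \xi_t)=\big(-P(s,y,t),\ P(s,y',t),\ Q(s,y',t)-Q(s,y,t)\big).\]
By analyticity, the independence in (A) holds for general $y,y',t$ and on every open set of values of $s$.
So $\xi_y,\xi_{y'},\xi_t$ are linearly independent functions of $x$, and their
Wronskian is not identically zero. This Wronskian is the Jacobian of
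$(x,y,y',t)\mapsto(x,\xi,\xi_x,\xi_{xx})$. Also $\xi_t\not\equiv0$, so $R_t\not\equiv0$ on $W$.
\end{proof}

Suppose that the sets are real, and apply Lemma \ref{lem:pairs} with $W^\circ=W_1$. Each triple of $E$
gives an incidence between $a$ and the component of $R(\cdot,b,t)=0$ through $a$. By Lemma
\ref{lem:jet}, each incidence arises $O(1)$ times. There are $O(mn)$ components, and they lie in
a family of dimension at most three. A component that is not defined over $\R$ has $O(1)$ real points.
Applying Theorem \ref{thm:tools}(b) to the other components, we get
\[M=O\big(m^{6/11}(mn)^{9/11+\eps}+m^{4/3}n^{2/3}+mn\big).\]
With $m=\Theta(n^4/M)$, the three terms give $M=O(n^{69/26+\eps})$ (after renaming $\eps$),
$M=O(n^{18/7})$ and $M=O(n^{5/2})$. This proves the real bound in $(i)$.

\subsection{Complex sets}

It remains to treat (A) for complex sets. Here the bound of \cite{SSZ} for curves with three degrees of
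freedom only returns the exponent $8/3$. Instead we fix three values of $b$ and let $a$ vary. The
three corresponding values of $t$ then trace out a surface, to which Theorem \ref{thm:tools}(a) applies.

Consider the variety of tuples $(a,b_1,t_1,b_2,t_2,b_3,t_3)$ with all $(a,b_i,t_i)\in W$. Where the
three triples lie in $W_1$, it is smooth, with local coordinates $(a,b_1,b_2,b_3)$. Let $U$ be its
eight-dimensional component containing the diagonal. Call a point of $U$ \emph{curved} if its three triples
lie in $W_1$, their slopes $p_1,p_2,p_3$ are distinct, and the surface
$a\mapsto(t_1,t_2,t_3)$, with the $b_i$ fixed, has nonzero curvature there. This is a Zariski open condition.

\begin{lemma}\label{lem:curved}
Curved points exist.
\end{lemma}
\begin{proof}
Work near a point $(a_0,b_0,t_0)\in W_1$, where $t$ is a function of $(a,b)$. By Lemma \ref{lem:jet}, the map
$b\mapsto(p,q)$ at $a_0$ is a local isomorphism. Choose $b_2,b_3$ near $b_0$ such that $p_2=p_3$ and
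$q_2\ne q_3$ at $a_0$. As a function of $a$, the difference $p_3-p_2$ has derivative $q_3-q_2\neq0$ in the
direction $(1,p_2)$. So its zero set is smooth at $a_0$, with slope different from $p_2$. Choose $b_1$
near $b_0$ so that $p_1$ differs from both of these slopes at $a_0$.

Now $t_1,t_2$ are coordinates near $a_0$. Since $dt_i$ is a nonvanishing multiple of $dx'-p_i\,dx$, the
function $g=(\partial t_3/\partial t_1)/(\partial t_3/\partial t_2)$ is a nonvanishing multiple of
$p_3-p_2$. Thus at $a_0$ we have $g=0$ and $g_{t_1}g_{t_2}\ne0$. The curvature
$(gg_{t_1t_2}-g_{t_1}g_{t_2})/g^2$ is therefore nonzero at nearby points with $g\neq0$.
\end{proof}

The non-curved points of $U$ thus form a variety of dimension at most seven. Project it to $W$ via the
first triple. The points with a fiber of dimension at least four form a set of dimension at most three. Remove
its closure from $W_1$ to obtain $W^\circ$.

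Let $(a,b,t)\in W^\circ$, and let $\Sigma$ be the component of the surface $R(a,\cdot,\cdot)=0$ through
$(b,t)$. The irreducible variety $\{a\}\times\Sigma^3$ passes through a smooth point of the diagonal, so it
lies in $U$. It contains a curved point by the choice of $W^\circ$. Its non-curved points then have dimension
at most five, so they satisfy a nontrivial polynomial equation $H_{a,\Sigma}(b_1,b_2,b_3)=0$ of bounded degree.

Suppose, for a contradiction, that $n$ is large and that $F$ has at least $M=\lceil n^{8/3-\eta}\rceil$ zeros.
Apply Lemma \ref{lem:pairs}. Since $R_t\ne0$ on $W^\circ$, there are $\Omega(M)$ pairs $(a,b)$ that extend to a triple of
$E$. Call them \emph{edges}, and fix one extension $t(a,b)$ for each. We have
$m=\Theta(n^{4/3+\eta})$ and $\Delta:=M/m=\Theta(n^{4/3-2\eta})$. Put
\[h=150,\qquad r=n^{0.622},\qquad J=\lceil n^{0.054}\rceil,\]
and take the $r$-partition of $D$.

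A \emph{star} is a tuple $(a_1,\dots,a_h,b)$ in which every $(a_i,b)$ is an edge. By H\"older's inequality
there are $\Omega(m\Delta^h)$ stars. Classify them by $a_1,\dots,a_h$, by the parts containing the $t(a_i,b)$,
and by the components $\Sigma_i$ of $R(a_i,\cdot,\cdot)=0$ containing $(b,t(a_i,b))$. For fixed $a_1,\dots,a_h$, the points
$(t(a_i,b))_{i\le h}$ lie on a variety of dimension at most two. So by Lemma \ref{lem:partition} there are
$O(m^hr^2)$ classes.

Split each class into \emph{groups} of exactly $J$ stars and discard the remainder.
We have $r^2J=O(n^{1.298})$, while $m(\Delta/m)^h=\Theta(n^{4/3-449\eta})=\Omega(n^{1.2987})$. So the loss is negligible,
and there are $\Omega(m\Delta^h/J)$ groups.

View a group as a set of $J$ points $b\in\C^2$, and let $H=\prod_iH_{a_i,\Sigma_i}$. Call the group
\emph{spread} if no curve of degree at most $\deg H$ contains more than $J/6$ of its points.

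\paragraph{At least half of the groups are spread.}
In a spread group, choose $b_1,b_2,b_3$ one at a time, keeping $H$ nonzero as a polynomial in the remaining
variables. Each step excludes at most $J/6$ points, so at least $J^3/2$ triples have $H\ne0$.
In total we get $\Omega(m\Delta^h)$ tuples $(a_1,\dots,a_h,b_1,b_2,b_3)$ in which each
$(a_i,b_1,b_2,b_3)$ extends to a curved point with $t_1,t_2,t_3$ in a common part of $D$.

Fix $b_1,b_2,b_3$. The curved points over them map $O(1)$-to-one into $O(1)$ irreducible surfaces in
$(t_1,t_2,t_3)$-space, and these surfaces satisfy the hypotheses of Theorem \ref{thm:tools}(a).
Applying it to each part of $D$, we find $O(r(n/r)^{11/6})$ choices for each $a_i$. Hence
$m\Delta^h=O\big(m^3(n^{11/6}r^{-5/6})^h\big)$, and
\[\Delta=O(m^{2/h}n^{11/6}r^{-5/6})=O(n^{1.3328}).\]

\paragraph{At least half of the groups are not spread.}
Refine each part of $D$ by its own $cJ$-partition, where $c$ is a small constant. A group that is not spread has more than $J/6$
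points $b$ on a curve of bounded degree. Their vectors $(t(a_i,b))_{i\le h}$ lie on a variety of dimension at most one,
so they occupy $O(cJ)$ products of refined parts. Thus $\Omega(J/c)$ pairs $(b_1,b_2)$ from the group fall in a common product.
By Lemma \ref{lem:jet}, only $O(J)$ pairs have the same $(p,q)$ at some $a_i$. For small $c$, at least $J$
pairs remain. In total we get $\Omega(m\Delta^h)$ tuples $(a_1,\dots,a_h,b_1,b_2)$.

Fix $b_1,b_2$. There are $O(n^2/(rJ))$ pairs $(t_1,t_2)$ in a common refined part. Each $a_i$ is an isolated
intersection point of the curves $R(\cdot,b_1,t_1)=0$ and $R(\cdot,b_2,t_2)=0$ for one of these pairs, since both
curves are smooth at $a_i$ and have different $(p,q)$. Hence $m\Delta^h=O\big(m^2(n^2/(rJ))^h\big)$, and
\[\Delta=O(m^{1/h}n^2/(rJ))=O(n^{1.3329}).\]

Both cases contradict $4/3-2\eta>1.3331$. This proves Theorem \ref{thm:main}, given Proposition \ref{prop:key}. \qed

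\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Assume that (A) and (B) fail for every ordering and every polydisc. Start with any polydisc as in Section
\ref{sec:curves}. It suffices to find the form in $(ii)$ in a smaller polydisc that meets $Z$. So we shrink
freely, and in particular we may avoid the zeros of any analytic function that is not identically zero.

\subsection{Symmetries}

A \emph{symmetry} of a hypersurface is a vector field $\sum\alpha_i(z_i)\partial_{z_i}$ tangent to it, with each
coefficient depending only on its own variable. It \emph{fixes} $z_i$ if $\alpha_i\equiv0$.

\begin{lemma}\label{lem:two}
If $Z$ has two linearly independent commuting symmetries, then it has the form in $(ii)$.
\end{lemma}
\begin{proof}
Commuting vector fields in one variable are linearly dependent over $\C$. So there are coordinates
$\varphi_i$ in which both symmetries have constant coefficients. Then $Z$ is locally the preimage of a smooth
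curve under a linear surjection $\C^4\to\C^2$ whose kernel they span.
\end{proof}

The next lemma is a classical fact of web geometry that goes back to \'E.~Cartan.

\begin{lemma}\label{lem:web}
Suppose that the surface $s=\sigma(x,y)$ is not flat. Then a nonzero symmetry fixes no variable, and any two symmetries
are linearly dependent.
\end{lemma}
\begin{proof}
Suppose that a nonzero symmetry fixes one variable, say $s$. It cannot fix another, since $\sigma_x\sigma_y\ne0$. So in suitable
coordinates it is $\partial_X-\partial_Y$. Then $s$ is a function of $X+Y$ and the surface is flat.

A nonzero symmetry can therefore be taken to be $\partial_x+\partial_y+\partial_s$. Then $\log(\sigma_x/\sigma_y)$ is a
function of $z=x-y$, and its derivative $\ell(z)$ is not constant. A second symmetry gives an identity
$\alpha(x)\sigma_x+\beta(y)\sigma_y=\gamma(\sigma)$. Differentiate it in $x$ and in $y$, and eliminate $\gamma'$. For
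$w=\alpha(x)-\beta(y)$ the result is $w_x+w_y=-\ell w$, so $w=c(z)e^{-\ell(z)y}$.
In the coordinates $(z,y)$, the function $e^{\ell y}w_{xy}$ is a quadratic polynomial in $y$ with leading coefficient $-c(\ell')^2$.
But $w_{xy}=0$, so $c=0$. Thus $\alpha$ and $\beta$ are the same constant, and so is $\gamma$.
\end{proof}

Call the variable $t$ \emph{flat} if all slices $Z\cap\{t=\text{const}\}$ are flat surfaces, and
similarly for the other variables. If $t$ is not flat, we shrink so that the curvature of the slices vanishes nowhere.

\subsection{The case of two non-flat variables}

\begin{lemma}\label{lem:nonflat}
If $t$ is not flat, then $Z$ has a symmetry that fixes $t$ and no other variable.
\end{lemma}
\begin{proof}
We first find a vector field tangent to $Z$ of the form
\begin{equation}\label{eq:field}
\xi_1=\partial_t+\rho(y,t)\partial_y-\kappa(s,t)\partial_s .
\end{equation}
This goal is symmetric in $y$ and $s$.

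For fixed $t$, let the \emph{rank} of $P$ be the dimension of the span of the functions $P^y=P(\cdot,y,t)$.
It is unchanged if the roles of the arguments $s$ and $y$ are exchanged. Up to sign, the curvature of the slice is
$\partial_s\partial_y\log P$. So after shrinking, $P^y$ and $P^{y'}$ are independent whenever $y\ne y'$.
If $P$ has rank two, then locally $P=f_1(s)g_1(y)(1+f_2(s)g_2(y))$ with $f_2,g_2$ nonconstant, and then $1/P$ has infinite rank.
Exchanging the variables $y$ and $s$ replaces $P$ by $1/P$. So we may assume that $P$ has rank at least three for all $t$.

Put $Q^y=Q(\cdot,y,t)$. Since (A) fails, $Q^y-Q^{y'}$ lies in the span of $P^y$ and $P^{y'}$. In other words, the distinct
lines $Q^y+\C P^y$, in the space of functions of $s$, meet pairwise. They are not coplanar, because of the rank, so they have a common point
$\kappa(\cdot,t)$. Thus $Q+\rho(y,t)P=\kappa(s,t)$. The functions $\kappa$ and $\rho$ are analytic, as the
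common point is found from two of the lines by linear algebra. Multiplying by $F_s$ shows that \eqref{eq:field} is tangent to $Z$.

Permuting $x,y,s$, we obtain three tangent fields $\xi_1,\xi_2,\xi_3$, each equal to $\partial_t$ plus a field of the form
\begin{equation}\label{eq:slice}
\alpha(x,t)\partial_x+\beta(y,t)\partial_y+\gamma(s,t)\partial_s .
\end{equation}
They have zero $x$-, $y$- and $s$-component, respectively. They are not all equal, since $F_t\ne0$. Let $\zeta$ be a nonzero
difference of two of them, written as in \eqref{eq:slice}. It restricts to a symmetry of each slice. By Lemma \ref{lem:web},
every tangent field of the form \eqref{eq:slice} is $\zeta$ times a function of $t$.
This applies to $\xi_i-\xi_j$, which therefore commutes with $\zeta$, and it also applies to $[\xi_i,\zeta]$. So
$[\xi_i,\zeta]=\mu(t)\zeta$ with $\mu$ independent of $i$. Reading off the component in which $\xi_i$ vanishes, we get
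$\alpha_t=\mu\alpha$, $\beta_t=\mu\beta$ and $\gamma_t=\mu\gamma$. Hence $e^{-\int\mu\,dt}\zeta$ does not depend on $t$, and
it is a symmetry of $Z$. By Lemma \ref{lem:web} it fixes only $t$.
\end{proof}

Suppose that two variables, say $s$ and $t$, are not flat. Lemma \ref{lem:nonflat} gives two independent symmetries, one fixing $s$
and one fixing $t$. Their commutator fixes both, so it is zero by Lemma \ref{lem:web}. Now Lemma \ref{lem:two} applies.

\subsection{The case of three flat variables}

We may now assume that at most one variable is not flat. Say that $Z$ is \emph{split} if, for some
ordering of the variables, it has an equation $X(x)+Y(y)+S(s,t)=0$. In that case one of $x,y$ is flat, so $S$ is a function of some sum
$S_0(s)+T_0(t)$. Lemma \ref{lem:two} then applies to $\partial_X-\partial_Y$ and $\partial_{S_0}-\partial_{T_0}$.
It remains to show that $Z$ is split.

Let $t$ be a flat variable. Then $\sigma_x/\sigma_y$ is a function of $(x,t)$ divided by a function of $(y,t)$, so $Z$ has an
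equation $X(x,t)+Y(y,t)+S(s,t)=0$. Since (B) fails for all orderings, two of the three terms, say $X$ and $Y$,
satisfy $\partial_x\partial_t\log X_x=\partial_y\partial_t\log Y_y=0$. Thus $X=\lambda_1(t)X_0(x)+\nu_1(t)$, and similarly for $Y$.
After reparametrizing $x$ and $y$ and modifying $S$, the equation becomes
\[x+\lambda(t)y+S(s,t)=0.\]
If $\lambda$ is constant, then $Z$ is split. Otherwise, note that one of $x,y$ is flat. Dividing by $\lambda$ exchanges their
roles, so we may assume that $y$ is flat. We reparametrize $t$ so that $\lambda(t)=t$.

Flatness of $y$ says that $\partial_s\partial_t\log\big((y+S_t)/S_s\big)=0$. Hence
\[\frac{S_{stt}}{y+S_t}-\frac{S_{st}S_{tt}}{(y+S_t)^2}\]
does not depend on $y$, which forces $S_{st}S_{tt}\equiv0$. If $S_{st}\equiv0$, then $S=S_0(s)+T_0(t)$, and $Z$ is split with
$x$ and $s$ as the separated variables. If $S_{tt}\equiv0$, then $S=u(s)+tv(s)$, and $Z$ is given by
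\[\log(x+u(s))-\log(y+v(s))-\log(-t)=0.\]
This satisfies (B), with $s$ and $t$ exchanged, unless $u$ or $v$ is constant. If $v$ is constant, the equation
$x+u(s)+t(y+v)=0$ is split. If $u$ is constant, the equation $y+v(s)+(x+u)/t=0$ is split. \qed

\section{Coplanar quadruples and a construction}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:coplanar}]
We need two standard facts about $\cC$. See \cite[Chapter III]{ACGH} for irreducible curves.

First, the lines through three points of $\cC$ form a family of dimension at most one. Otherwise, for some components $\cC',\cC''$,
the line through general points $p'\in\cC'$ and $p''\in\cC''$ would move in a cone of such lines with vertex at its third point.
The tangents at $p'$ and $p''$ would then be coplanar. Projection from the tangent at $p'$ would be constant on $\cC''$, making $\cC''$ planar.

Second, as a transversal plane moves, its intersection points with each component can be permuted arbitrarily and independently.
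Indeed, the monodromy on each component is the full symmetric group. A general tangent plane of one component is simply tangent at one
point, and it is transversal to the other components because their dual surfaces are distinct. A small loop around it transposes two points and fixes
all others. The conjugates of these transpositions generate the product of the symmetric groups.

Call a plane \emph{general} if it meets $\cC$ in $d$ distinct points, no three of them collinear. The other planes form a
family of dimension at most two, and they account for $O(n^2)$ quadruples. Fix components $\cC_1,\dots,\cC_4$, not necessarily distinct.
The quadruples of distinct points $p_i\in\cC_i$ on a general plane, if there are any, form an irreducible threefold.
Apply to each $p_i$ a generic real linear form, injective on the $n$ given points, and call the result $x_i$. The threefold maps onto a dense subset of
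an irreducible hypersurface $Z(F)$ of bounded degree. Any three of the $p_i$ determine the plane, so $F$ depends on all four variables.
By Theorem \ref{thm:main}, it is enough to rule out $(ii)$.

We can order the components so that the plane contains a fifth point $p_5\in\cC_4$. Indeed, if all the $\cC_i$ coincide, their degree is at
least five. Otherwise some component occurs at most twice, and its degree is at least three.

If $(ii)$ holds, then by \eqref{eq:test} there is a nonzero vector field $\zeta$ on an open set of planes with
$\zeta x_i=\alpha_i(x_i)$ for $i\le3$ and $\zeta x_4=0$. Fixing two variables in \eqref{eq:test} shows that each $\alpha_i$ is
algebraic. So $\zeta$ can be continued analytically along any generic path of planes.
By the second fact, we can continue it to a neighborhood of a general tangent plane of $\cC_4$, with $p_4$ and $p_5$ becoming the two
points that merge. In that neighborhood $p_1,p_2,p_3$ are single-valued, and hence so is $\zeta$. A small loop exchanges $p_4$ and $p_5$, so
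$\zeta$ fixes $p_5$ too.

Fix a general $p_5$. The planes through it define a surface in $(x_1,x_2,x_4)$-space, and $\zeta$ gives a nonzero symmetry of this surface
that fixes $x_4$. By Lemma \ref{lem:web} the surface is flat. We finish as in \cite{RSZ18}. Let $\cC'=\cC_1\cup\cC_2\cup\cC_4$ and project from
$p_5$ to a plane. Arithmetic progressions of length $N$ in the flat coordinates give $\Omega(N^2)$ collinear triples of distinct points on the three image curves.
By \cite[Theorem 6.1]{RSZ16}, there are only $O(N^{11/6})$ such triples unless the union of the curves is a line or a cubic.
By the first fact, the projection is generically injective on $\cC'$, so it lowers the degree by exactly one. Hence $\deg\cC'\le4$.
Since a plane meets $\cC'$ in $p_1,p_2,p_4,p_5$, the degree is exactly four. This contradicts the hypothesis.
\end{proof}

\paragraph{Four-point circles.}
The lifting argument of \cite{RSZ18} now gives the following.

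\begin{corollary}
Let $\cC\subset\C^2$ be an algebraic curve of degree $d$ with no component of degree at most four. Given $n$ points of $\cC$,
there are $O_d(n^{8/3-\eta})$ circles through at least four of them. For real points the bound is $O_{d,\eps}(n^{69/26+\eps})$.
\end{corollary}
\begin{proof}
The map $(x,y)\mapsto(x,y,x^2+y^2)$ turns concyclic quadruples into coplanar ones. A planar curve or a quartic in the image of $\cC$ would
project to a curve of degree at most four in $\cC$. So Theorem \ref{thm:coplanar} applies.
\end{proof}

\paragraph{Construction.}
We finally prove Proposition \ref{prop:lower}. The sets combine a union of dilates, as in the example of Balog and Wooley \cite{BW}, with
the squarefree products that make GCD sums large \cite{ABS}. Solymosi and Tidor \cite[Example 3.4]{ST} use large common
divisors for a related purpose.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
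Let $k=\lfloor\frac14\log_2n\rfloor$, let $p=\Theta(k\log k)$ be the $k$th prime, and let $G$ be the set of the $2^k$ squarefree
products of the first $k$ primes. Put
\[\ell=\left\lfloor\frac{k}{2e\sqrt p}\right\rfloor=\Theta\left(\sqrt{\frac{\log n}{\log\log n}}\right),\qquad
N=\sqrt{\frac{n}{2p^{\ell}}}=n^{1/2-o(1)}.\]
Let $L$ be the set of primes in $(p,N]$, so that $|L|=\Omega(N/\log n)$. Let $J=\lfloor n/(2^k|L|)\rfloor\ge1$, and let $\theta>n$ be a prime. Define
$A=\{1,\dots,n\}$, $B=-A$ and
\[C=\{\theta^jqg\},\qquad D=\{\theta^{-j}q/g\}\qquad(1\le j\le J,\ q\in L,\ g\in G).\]
By unique factorization, $|C|=|D|=J2^k|L|$, which lies between $n/2$ and $n$. Add arbitrary rational numbers to reach size $n$.

Take $s=\theta^jqg$ and $t=\theta^{-j}q'/g'$, where $g/g'$ is a product of $\ell$ primes. There are
$J|L|^2\binom k\ell2^{k-\ell}$ such pairs. For each of them, $st$ is a positive integer that is at most $N^2p^\ell=n/2$, so it equals $x+y$ for at least $n/2$
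pairs $(x,y)\in A\times B$. Using $\binom k\ell\ge(k/\ell)^\ell$, we see that the number of zeros is
\[\Omega\left(n^2|L|\binom k\ell2^{-\ell}\right)
=\Omega\left(\frac{n^{5/2}}{\log n}\Big(\frac{k}{2\ell\sqrt p}\Big)^{\ell}\right)
=\Omega\left(\frac{n^{5/2}e^{\ell}}{\log n}\right).\qedhere\]
\end{proof}

\end{document}
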